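# A short proof of supersaturation for tree posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Longbrake, Spiro and Yepremyan proved that if $P$ is a tree poset of height at most $q$, then every family of $(q-1+\varepsilon)\binom{n}{\lfloor n/2\rfloor}$ subsets of $[n]$ contains, up to a constant factor, at least as many induced copies of $P$ as the $q$ middle levels. We give a short, self-contained proof. It follows the textbook argument for trees in graphs: delete vertices of small degree, then embed greedily. The new observation is that the deletions are easy to control if one counts only runs of $q$ *consecutive* members of a family along a random maximal chain. We also obtain short proofs of the same authors' enumeration and random Turán theorems.

## 1. Introduction

Let $\mathcal B_n$ be the family of all subsets of $[n]$, ordered by inclusion, and put $N=\binom{n}{\lfloor n/2\rfloor}$. A finite poset is a *tree poset* if its Hasse diagram is a tree. Its *height* is the number of elements in a longest chain. An *embedding* of a poset $P$ is a map $\varphi:P\to\mathcal B_n$ such that $\varphi(u)\subseteq\varphi(v)$ if and only if $u\le v$. The image of an embedding is an *induced copy* of $P$. Let $M^*(n,q,P)$ be the number of induced copies of $P$ in the $q$ middle levels of $\mathcal B_n$.

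We give a new proof of the main theorem of Jiang, Longbrake, Spiro and Yepremyan.

**Theorem 1** ([6, Theorem 1.3]). *Let $P$ be a tree poset of height $k$, let $q\ge k$ be an integer, and let $\varepsilon>0$. There is $\delta>0$ such that, for all sufficiently large $n$, every $\mathcal F\subseteq\mathcal B_n$ with $|\mathcal F|\ge(q-1+\varepsilon)N$ contains at least $\delta M^*(n,q,P)$ induced copies of $P$.*

The assumption that $n$ is large is implicit in [6], and it is necessary. A maximal chain in $\mathcal B_3$ has $\frac43N$ members and contains no induced copy of the three-element poset $\vee$, while the two middle levels contain three.

**Previous work.** Bukh [4] proved that $(k-1+\varepsilon)N$ sets force one copy of $P$, not necessarily induced. Boehnlein and Jiang [3] proved that they force an induced copy. Gerbner, Nagy, Patkós and Vizer [5] conjectured supersaturation, enumeration and random versions. Special classes of trees were treated in [5] and by Patkós and Treglown [9]. Balogh, Garcia and Wigal [2] settled non-induced enumeration for all trees. All three versions were proved for all trees, in the induced setting, in [6].

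The proof in [6] is the only earlier proof of Theorem 1 that I know of. Its core is a cleaning theorem [6, Section 4], which builds a nested sequence of families of marked chains, each robust relative to the preceding one. This requires witness families, a classification of maximal chains by their proportion of bad sets, and an enumeration of "bad profiles". Nested sequences are also used in [3] and in recent work of Patkós [8]. The authors of [6] remark that they could not obtain a single family of large minimum degree.

**What is new.** Lemma 2 below gives such a single structure, by one application of linearity of expectation. It replaces the whole cleaning argument. It also supplies $\Omega(N)$ starting points for the embedding, so no separate argument is needed for that.

The remaining ideas are known, and we prove what we need of them. Random maximal chains go back to Lubell [7] and were used for tree posets by Bukh [4]. The estimate that keeps the embedding induced is a version of [3, Lemmas 3.1 and 3.2]. Embedding greedily according to a ranking, and bounding $M^*$ by rankings, follow [6].

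Sections 2 and 3 contain the complete proof of Theorem 1. The only outside result used is Chernoff's inequality. Section 4 is a supplement that derives the other two headline theorems of [6].

## 2. A minimum-degree lemma

Let $\mathcal C$ be a uniformly random maximal chain of $\mathcal B_n$, and write $\mathbb P_A$ for probability conditioned on $A\in\mathcal C$. The *Lubell weight* of a family $\mathcal D$ is

$$
\mu(\mathcal D)=\mathbb E\,|\mathcal D\cap\mathcal C|=\sum_{A\in\mathcal D}\binom{n}{|A|}^{-1}\ \ge\ \frac{|\mathcal D|}{N}. \tag{1}
$$

Given families $\mathcal F_1,\dots,\mathcal F_q$, not necessarily disjoint, a *transversal* is a chain $A_1\subsetneq\dots\subsetneq A_q$ with $A_i\in\mathcal F_i$ for every $i$. For $A\in\mathcal F_i$, put

$$
\deg_i(A)=\mathbb P_A\big(\mathcal C\text{ contains a transversal with }A_i=A\big).
$$

**Lemma 2.** *Let $\mathcal F\subseteq\mathcal B_n$ and $0<\eta<1/q$. There are $\mathcal F_1,\dots,\mathcal F_q\subseteq\mathcal F$ such that, for every $i\in[q]$,*

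$$
\deg_i(A)\ge\eta\ \text{ for all }A\in\mathcal F_i,
\qquad\text{and}\qquad
\mu(\mathcal F\setminus\mathcal F_i)\le\frac{q-1}{1-q\eta}.
$$

*Proof.* Start with $\mathcal F_1=\dots=\mathcal F_q=\mathcal F$. As long as there are $j$ and $A\in\mathcal F_j$ with $\deg_j(A)<\eta$, computed for the current families, delete $A$ from $\mathcal F_j$ only. This process does not depend on the outcome of $\mathcal C$. When it stops, the degree condition holds.

Fix $i$, and let $\mathcal D$ be the final value of $\mathcal F\setminus\mathcal F_i$. A *window* is a run of $q$ consecutive members of the chain $\mathcal D\cap\mathcal C$, listed in increasing order. There are at least $|\mathcal D\cap\mathcal C|-(q-1)$ windows.

Now replay the deletions. At the start every window is a transversal. At the end none is, since its $i$th member lies outside $\mathcal F_i$. So each window is *destroyed* by some deletion: it is a transversal just before that deletion, but not after.

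Deleting $A$ from $\mathcal F_j$ destroys at most one window, namely the one whose $j$th member is $A$. It can do so only if $A\in\mathcal D$ and, just before the deletion, $\mathcal C$ contains a transversal with $A_j=A$. By the deletion rule, the latter event has probability less than $\eta\,\mathbb P(A\in\mathcal C)$. Each set is deleted at most $q$ times, so taking expectations gives

$$
\mu(\mathcal D)-(q-1)\ \le\ \mathbb E(\text{number of windows})\ \le\ q\eta\sum_{A\in\mathcal D}\mathbb P(A\in\mathcal C)\ =\ q\eta\,\mu(\mathcal D).
$$

This rearranges to the required bound. $\square$

## 3. Greedy embedding

We may assume $\varepsilon\le1$. Let $m=|P|$. List $P$ as $x_1,\dots,x_m$ so that each $x_j$ with $j\ge2$ has exactly one neighbour $y_j$ in the Hasse diagram among $x_1,\dots,x_{j-1}$. Let $P_j=\{x_1,\dots,x_j\}$, with the order inherited from $P$.

A *ranking* is a map $r:P\to[q]$ such that $r(u)<r(v)$ whenever $u<v$. Rankings exist because $q\ge k$. For a ranking $r$, put

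$$
d_j=|r(x_j)-r(y_j)|,\qquad e(r)=d_2+\dots+d_m .
$$

Finally, put $\eta=\varepsilon/(2q^2)$ and $c=\frac12\eta\,(3q)^{-q}$.

**Lemma 3.** *Let $r$ be a ranking, let $n$ be large in terms of $m,q,\varepsilon$, and let $\mathcal F\subseteq\mathcal B_n$ satisfy $|\mathcal F|\ge(q-1+\varepsilon)N$. There are $\mathcal F_1,\dots,\mathcal F_q\subseteq\mathcal F$, each of size at least $\varepsilon N/3$, with the following property. Call an embedding $\varphi$ of $P_j$ good if $\varphi(u)\in\mathcal F_{r(u)}$ for all $u\in P_j$. Then, for $2\le j\le m$, every good embedding of $P_{j-1}$ extends to at least $cn^{d_j}$ good embeddings of $P_j$.*

*Proof.* Put $w=n^{2/3}$. Discard from $\mathcal F$ all sets whose size differs from $n/2$ by more than $w/2$. By Chernoff's inequality there are at most $2^{n+1}\exp(-n^{1/3}/2)=o(N)$ of them. The remaining sets have sizes between $n/3$ and $2n/3$, and any two of these sizes differ by at most $w$.

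Apply Lemma 2 to the remaining family. Our choice of $\eta$ gives $(q-1)/(1-q\eta)\le q-1+\varepsilon/2$. So, by (1), $|\mathcal F_i|\ge\varepsilon N/2-o(N)\ge\varepsilon N/3$ for every $i$.

Let $\varphi$ be a good embedding of $P_{j-1}$. Write $x=x_j$, $y=y_j$, $d=d_j$ and $A=\varphi(y)$. We assume $x<y$; the other case is symmetric under taking complements.

Call $B\in\mathcal F_{r(x)}$ a *candidate* if $B\subseteq A$ and $|A\setminus B|\ge d$. If $A$ is in position $r(y)$ of a transversal, then the set in position $r(x)$ is a candidate. Hence

$$
\mathbb P_A(\mathcal C\text{ contains a candidate})\ge\eta. \tag{2}
$$

For $z\in P_{j-1}$, the unique path from $x$ to $z$ in the Hasse diagram begins with the edge $xy$. Thus $z>x$ if $z\ge y$, and otherwise $z$ is incomparable with $x$. Call the sets $\varphi(z)$ with $z\in P_{j-1}$ and $z\not\ge y$ *obstacles*. Any candidate that is incomparable with every obstacle can serve as the image of $x$.

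Fix an obstacle $S$. Since $\varphi$ is an embedding, $A\not\subseteq S$, so we may fix $a\in A\setminus S$. Under $\mathbb P_A$, the chain descends from $A$ by removing its elements in a uniformly random order. Suppose it meets a candidate $B$ comparable with $S$.

- If $B\subseteq S$, then $a$ is among the first $w$ elements removed. This has probability at most $w/|A|$.
- If $S\subseteq B$, then $S\subseteq A$, so $|A\setminus S|\le w$, and the first element removed lies in $A\setminus S$. This also has probability at most $w/|A|$.

There are at most $m$ obstacles. So by (2), with probability at least $\eta-6mw/n\ge\eta/2$, the chain contains a candidate that is incomparable with all of them.

On the other hand, each candidate $B$ satisfies $d\le|A\setminus B|\le w\le|A|/2$, so

$$
\mathbb P_A(B\in\mathcal C)=\binom{|A|}{|A\setminus B|}^{-1}\le\binom{|A|}{d}^{-1}.
$$

The number of possible images of $x$ is therefore at least

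$$
\frac\eta2\binom{|A|}{d}\ \ge\ \frac\eta2\Big(\frac{n}{3q}\Big)^{d}\ \ge\ cn^d. \qquad\square
$$

**Proof of Theorem 1.** Choose a ranking $r$ that maximises $e(r)$. In Lemma 3, every member of $\mathcal F_{r(x_1)}$ gives a good embedding of $P_1$. Extending one element at a time gives at least

$$
\frac{\varepsilon}{3}\,c^{m-1}Nn^{e(r)}
$$

embeddings of $P$ into $\mathcal F$. Each induced copy arises from at most $m!$ embeddings.

Now number the $q$ middle levels $1,\dots,q$ from the bottom. An embedding of $P$ into these levels determines a ranking $r'$, which records the level of each image. Given $r'$, there are at most $N$ choices for the image of $x_1$, and then at most $n^{|r'(x_j)-r'(y_j)|}$ choices for the image of each later $x_j$. There are at most $q^m$ rankings, so

$$
M^*(n,q,P)\le q^mNn^{e(r)}.
$$

The theorem follows with $\delta=\varepsilon c^{m-1}/(3\,m!\,q^m)$. $\blacksquare$

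## 4. Supplement: enumeration and random families

Call a family *free* if it contains no induced copy of $P$.

**Theorem 4** ([6, Theorems 1.5 and 1.6]). *Let $P$ be a tree poset of height $k$.*

*(a) The number of free subfamilies of $\mathcal B_n$ is $2^{(k-1+o(1))N}$.*

*(b) Let $\mathcal R$ contain each member of $\mathcal B_n$ independently with probability $p$, where $pn\to\infty$. With high probability, the largest free subfamily of $\mathcal R$ has size $(k-1+o(1))pN$.*

The proof in [6] uses balanced supersaturation and the hypergraph container theorem. Neither is needed here, because Lemma 3 can be fed directly into the elementary two-phase container algorithm used in [9] and [2].

**Lemma 5.** *Let $\ell\in\{1,2\}$, $q=\ell(k-1)+1$ and $0<\varepsilon\le1$. Let $c$ be as in Section 3, let $n$ be large, and let $\mathcal G\subseteq\mathcal B_n$. To each free $\mathcal I\subseteq\mathcal G$ one can assign disjoint families $\mathcal T,\mathcal K\subseteq\mathcal G$, with $\mathcal K$ determined by $\mathcal G$ and $\mathcal T$, such that*

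$$
\mathcal T\subseteq\mathcal I\subseteq\mathcal T\cup\mathcal K,\qquad
|\mathcal T|\le\frac{m|\mathcal G|}{cn^\ell},\qquad
|\mathcal K|<(q-1+\varepsilon)N.
$$

*Proof.* Let $h(u)$ be the size of a longest chain of $P$ with top element $u$. Use the ranking $r(u)=\ell(h(u)-1)+1$, for which every $d_j\ge\ell$. Start with $\mathcal K=\mathcal G$ and $\mathcal T=\emptyset$. While $|\mathcal K|\ge(q-1+\varepsilon)N$, perform the following round, making all choices by fixed rules that do not depend on $\mathcal I$.

1. Apply Lemma 3 to $\mathcal K$, and test whether the first member of $\mathcal F_{r(x_1)}$ lies in $\mathcal I$.
2. If it does, take it as the image of $x_1$. For $j=2,3,\dots$, test in turn the images of $x_j$ that give a good extension, and take the first one that lies in $\mathcal I$. Since $\mathcal I$ is free, for some $j$ all of these tests fail, and there are at least $cn^\ell$ of them. Stop there.
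3. Remove all tested sets from $\mathcal K$, and add those that lie in $\mathcal I$ to $\mathcal T$.

Every round shrinks $\mathcal K$, so the process ends. A round that enlarges $\mathcal T$ adds at most $m$ sets to it and removes at least $cn^\ell$ sets from $\mathcal K$. This gives the bound on $|\mathcal T|$. A tested set lies in $\mathcal I$ if and only if it lies in the final $\mathcal T$. Hence $\mathcal G$ and $\mathcal T$ determine the whole run, and in particular $\mathcal K$. $\square$

**Proof of Theorem 4.** The $k-1$ middle levels form a free family of size $(k-1-o(1))N$. This gives the lower bound in (a) and, by Chernoff's inequality, the lower bound in (b).

For the upper bounds, fix $0<\varepsilon\le1$ and let $\mathcal I$ be free. Apply Lemma 5 with $\ell=2$ and $\mathcal G=\mathcal B_n$ to obtain $\mathcal T_1,\mathcal K_1$. Then apply it to $\mathcal I\cap\mathcal K_1$, with $\ell=1$ and $\mathcal G=\mathcal K_1$, to obtain $\mathcal T_2,\mathcal K_2$. The pair $(\mathcal T_1,\mathcal T_2)$ determines $\mathcal K_2$, and $\mathcal I$ is the union of $\mathcal T_1$, $\mathcal T_2$ and a subfamily of $\mathcal K_2$. Moreover,

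$$
|\mathcal T_1|=O(2^n/n^2),\qquad |\mathcal K_1|\le2kN,\qquad |\mathcal T_2|\le s,\qquad |\mathcal K_2|<(k-1+\varepsilon)N,
$$

where $s=O(N/n)$ does not depend on $\mathcal I$.

Since $2^n=O(N\sqrt n)$, the number of possible $\mathcal T_1$ is at most $\exp(O(Nn^{-3/2}\log n))\le e^{N/n}$. We now use a standard estimate (see, for example, [1]). If $pn\to\infty$, then $p^{|\mathcal T_2|}\le(pn)^sn^{-|\mathcal T_2|}$ for large $n$. Summing over all pairs that occur, and using $\mathcal T_2\subseteq\mathcal K_1$, we get

$$
\sum_{(\mathcal T_1,\mathcal T_2)}p^{|\mathcal T_2|}\ \le\ e^{N/n}\,(pn)^s\,(1+1/n)^{2kN}\ =\ e^{o(pN)}. \tag{3}
$$

(a) Taking $p=1$ in (3) shows that there are at most $e^{o(N)}$ pairs. Each accounts for at most $2^{(k-1+\varepsilon)N}$ free families.

(b) Suppose $\mathcal R$ contains a free family $\mathcal I$ with $|\mathcal I|\ge(k-1+3\varepsilon)pN$. Since $|\mathcal T_1|+|\mathcal T_2|=o(pN)$, its pair satisfies

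$$
\mathcal T_2\subseteq\mathcal R\qquad\text{and}\qquad|\mathcal R\cap\mathcal K_2|\ge(k-1+2\varepsilon)pN.
$$

For a fixed pair these two events are independent, because $\mathcal T_2\cap\mathcal K_2=\emptyset$. By Chernoff's inequality, both hold with probability at most $p^{|\mathcal T_2|}e^{-\gamma pN}$, where $\gamma=\gamma(k,\varepsilon)>0$. By (3), the sum of these probabilities over all pairs tends to $0$.

Since $\varepsilon$ was arbitrary, both upper bounds follow. $\blacksquare$
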